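# The boundary of the big-jump domain for sums with a nearly log-convex tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cline and Hsing gave sufficient conditions for $P(S_n>x)\sim nP(X>x)$ to hold uniformly in $x\ge t_n$, when the hazard function of $X$ is nearly concave and slowly varying. We give necessary and sufficient conditions that locate the boundary of the big-jump domain up to a factor $1+o(1)$. They apply whenever the hazard function is within a bounded distance of a sublinear concave function. The left tail and the centering are arbitrary, and no moment or domain-of-attraction hypothesis is made. For regular tails that are lognormal or lighter, the criterion is exact. In an example, the true boundary lies strictly between the maximum and the sum of the two thresholds of Denisov, Dieker and Shneer.

## 1. Setting and previous results

Let $X,X_1,X_2,\dots$ be i.i.d. with $\bar F(x)=P(X>x)>0$ for all $x$. Let $S_n=X_1+\dots+X_n$ and $M_n=\max_{i\le n}X_i$. Fix arbitrary centering constants $m_n$ and put
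$$Z_n=S_n-m_n,\qquad Z_n'=S_{n-1}-m_n,\qquad N(x)=n\bar F(x).$$
We study the ratio property and the big-jump property:
$$\mathrm{Rat}(x_n):\quad \sup_{x\ge x_n}\Big|\frac{P(Z_n>x)}{N(x)}-1\Big|\to0,$$
$$\mathrm{BJ}(x_n):\quad \sup_{x\ge x_n}\frac{P(\{Z_n>x\}\,\triangle\,\{M_n>x\})}{N(x)}\to0 .$$
As in Cline and Hsing [CH], we work in the large deviation zone:
$$t_n\to\infty,\qquad Z_n/t_n\to0\ \text{ in probability}.\tag{W}$$
Then $N(t_n)\to0$, so in this zone BJ implies Rat.

Our hypothesis on $F$ is
$$-\log\bar F(x)=b(x)+\Psi(x),\qquad \Psi(x)=\int_0^x\eta(v)\,dv\qquad(x\ge0),\tag{H}$$
where $b$ is bounded and $\eta$ is nonincreasing with limit $0$. We assume $\eta(0)<\infty$, which can be arranged by replacing $\eta$ by $\min(\eta,\eta(1))$. Sometimes we also assume
$$b(yx)-b(x)\to0\qquad(x\to\infty,\ y\to1).\tag{SO}$$

**Previous results.**

* The main theorem of [CH], Theorem 2.1, assumes (H), (SO) and three further conditions, recalled in Section 8. It concludes $\mathrm{Rat}(t_n)$ with $m_n=0$. The conditions force $\Psi$ to be slowly varying, and they are not necessary even for the lognormal law.
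* Denisov, Dieker and Shneer [DDS, Theorem 2.1] treat all subexponential laws. They prove Rat beyond the *sum* of an "insensitivity sequence" and a "small-steps sequence". The latter is defined through probabilities of truncated sums. This is a sufficient condition. Earlier general work is due to Pinelis [Pin]. Wu and Xu [WX] give a Lévy-process analogue in the linear zone.
* Sharp results are known under distributional assumptions. Rozovskii [R1, R2, R3] works in domains of attraction of normal and stable laws. Berger, Birkner and Yuan [BBY] describe the transition precisely for intermediate regularly varying tails in the normal domain of attraction, and also treat stable domains. Ercolani, Jansen and Ueltschi [EJU] find the sharp local boundary for certain analytic weights on $\mathbb N$ with all moments finite.

My account of [Pin] and [R1, R2, R3] relies on abstracts and on the descriptions in [DDS, BBY].

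## 2. Results

Let $\theta(x)=\max(\eta(x),1/x)$ and $p(x)=\min(1,N(x))$. Let
$$h=h_n=\inf\{v\ge0:N(v)\le1\}$$
be the upper $1/n$ quantile. Define
$$K(\lambda)=n\log Ee^{\lambda(X\wedge h)}-\lambda m_n,\qquad I(z)=\sup_{\lambda\ge0}\,(\lambda z-K(\lambda)),$$
$$J_n(x)=\theta(x)\int_{1/\theta(x)}^x e^{\theta(x)v}N(v)\,dv,\qquad 
Q_n(x)=\sup_{0\le u\le x}\frac{p(u)\,e^{-I(x-u)}}{N(x)} .$$
These quantities involve only one-dimensional integrals.

**Theorem 1.** Assume (H) and (W). Then $\mathrm{BJ}(ct_n)$ holds for every $c>1$ if and only if the following hold for every $c>1$:

* **(A)** $\bar F(x-Z_n')/\bar F(x)\to1$ in probability, uniformly in $x\ge ct_n$;
* **(B)** $\sup_{x\ge ct_n}J_n(x)\to0$;
* **(C)** $Q_n(ct_n)=O(1)$.

Under (SO), condition (A) may be replaced by

* **(A′)** $\eta(ct_n)Z_n\to0$ in probability.

By (3) below, (W) and (A′) are conditions on truncated moments of $X$. So under the standing assumptions of [CH] the whole criterion is explicit.

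Call $F$ **regular** if (H) and (SO) hold and, for some $C$ and all large $x$,
$$\theta(x/2)\le C\theta(x),\qquad x\big(\eta(x/2)-\eta(x)\big)\ge 8\log\big(x\eta(x)\big)-C.\tag{R}$$
Condition (R) holds if $x\eta(x)$ is bounded. It holds if $\eta$ is regularly varying with negative index, as for lognormal and Weibull tails. It also holds for the tails $\exp(-x/\log^\beta x)$, $\beta>0$.

Every dominatedly varying tail satisfies (H). Indeed, with $\psi=-\log\bar F$, take $\eta(x)=\int_{(x\vee1,\infty)}v^{-1}d\psi(v)$. Then $x\eta(x)$ is bounded and $\Psi(x)=\psi(x)-\psi(1)+x\eta(x)$ for $x\ge1$. The same choice shows that every intermediate regularly varying tail is regular.

**Theorem 2.** Let $F$ be regular and assume (W). Put
$$T_n=\inf_{\lambda>0}\frac{K(\lambda)-\log N(t_n)}{\lambda}.$$
The following are equivalent:

1. $\mathrm{Rat}(ct_n)$ holds for every $c>1$.
2. $\mathrm{BJ}(ct_n)$ holds for every $c>1$.
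3. $\eta(t_n)Z_n\to0$ in probability, and $\limsup T_n/t_n\le1$.

**Theorem 3.** Let $F$ be regular with $\Psi(x)=O\big((x\eta(x))^2\big)$, and assume (W). Then
$$\mathrm{Rat}(t_n)\iff \mathrm{BJ}(t_n)\iff \eta(t_n)Z_n\to0\ \text{ in probability}.$$

Theorem 3 covers lognormal, Weibull and $\exp(-x/\log^\beta x)$ right tails, with any left tail.

**What is new.** To my knowledge, no necessary and sufficient criterion was known for the class (H), or for the class of [CH]. Section 8 shows that Theorem 1 contains the main theorem of [CH]. It also gives a law for which Theorem 1 yields a strictly larger domain than any application of [DDS, Theorem 2.1].

**Scope.** Theorems 1 and 2 do not resolve the window $x\sim t_n$, where [R1, BBY] are finer for their classes. Necessity for Rat alone, rather than BJ, is asserted only for regular laws. Laws outside (H) and local probabilities are not treated.

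**Sources of ideas.** Condition (A) is a form of the insensitivity of [DDS]. Condition (B) is a quantitative form of Pitman's criterion for subexponentiality [Pit]. Condition (C) extends the variational problem of [N, R2, EJU], with $I$ in place of the Gaussian rate. The near-sharpness of truncated exponential bounds for arbitrary laws is a theme of Hahn and Klass [HK].

## 3. Preliminaries

The quantities $t,x,h,\dots$ depend on $n$, and inequalities are asserted for large $n$. Constants $C$ do not depend on $n$. Uniform statements are proved by considering an arbitrary sequence $x$. All statements and proofs remain valid along subsequences.

Put $A=e^{2\sup|b|}$ and $\pi_0=P(X\ge0)>0$. For $u,v\ge0$,
$$A^{-1}e^{\Psi(v)-\Psi(u)}\le N(u)/N(v)\le Ae^{\Psi(v)-\Psi(u)}.\tag{1}$$
For large $n$ we have $h>0$ and $p(0)=1$. Letting $u\uparrow v=h$ in (1) gives
$$1\le nP(X\ge h)\le AN(h)\le A.\tag{2}$$
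Write $Y=X\wedge h$ and $\varphi(\lambda)=Ee^{\lambda Y}\ge\pi_0$. The function $K$ is convex and continuous on $[0,\infty)$ and smooth on $(0,\infty)$. It satisfies $K(0)=0$ and $K'(\infty)=nh-m_n$.

Let $\tau(y)=\max(-1,\min(y,1))$ and
$$s_n(\rho)=nE\tau(\rho X)^2+|nE\tau(\rho X)-\rho m_n| .$$
For positive $\rho=\rho_n\to0$,
$$\rho Z_n\to0\text{ in probability}\iff s_n(\rho)\to0.\tag{3}$$
This is the classical degenerate convergence criterion [GK]. Its usual form contains the truncated variance. That is comparable to the truncated second moment here, because $F$ is fixed and nondegenerate. Omitting one or two summands does not affect the left side of (3).

**Lemma 4.** Suppose $s=s_n(\rho)\le1$ and fix $L\ge1$. Then $N(1/\rho)\le s$, $h\le\sqrt s/\rho$, and
$$|n\log Ee^{\lambda(X\wedge r)}-\lambda m_n|\le C_L\sqrt s\qquad(0\le\lambda\le L\rho,\ h\le r\le L/\rho),\tag{4}$$
$$I(z+w)\ge I(z)+L\rho w-2C_L\sqrt s\qquad(z,w\ge0).\tag{5}$$

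*Proof.* The first two claims follow from $N(v)(\rho v)^2\le s$ for $0<v\le1/\rho$.

Put $\xi=\tau(\rho(X\wedge r))$. Then $|e^{\lambda(X\wedge r)}-1-(\lambda/\rho)\xi|\le C\xi^2$ and $nE\xi^2\le s$. Since $Ee^{\lambda(X\wedge r)}\ge\pi_0$ and $(E|\xi|)^2\le E\xi^2$, expanding the logarithm gives
$$n\log Ee^{\lambda(X\wedge r)}=(\lambda/\rho)\,nE\xi+O(s).$$
By Cauchy–Schwarz,
$$0\le nE\tau(\rho X)-nE\xi\le nE[\tau(\rho X);X>h]\le\sqrt{sN(h)}\le\sqrt s.$$
This proves (4).

To prove (5), bound $\lambda z-K(\lambda)+L\rho w$. For $\lambda\ge L\rho$ it is at most $I(z+w)$. For $\lambda<L\rho$ it is at most $L\rho(z+w)+C_L\sqrt s\le I(z+w)+2C_L\sqrt s$. ∎

In particular, if $t\to\infty$ and $Z_n/t\to0$ in probability, then Lemma 4 and convexity give
$$N(t)\to0,\qquad h=o(t),\qquad K(1/t)\to0,\qquad K'(1/t)=o(t).\tag{6}$$

**Lemma 5.** If $s_n(\theta(t))\le1$, $d\ge0$ and $x\ge t+2d$, then
$$Q_n(x)\le C+C\sup_{0\le u\le t}\frac{p(u)e^{-I(t+d-u)}}{N(t)} .$$
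In particular, $Q_n(x)\le C+CQ_n(t)$ for all $x\ge t$.

*Proof.* Let $\theta=\theta(t)$. For $t\le u\le x$, (1) and (5) give $N(u)\le Ae^{\theta(x-u)}N(x)$ and $I(x-u)\ge\theta(x-u)-C$. So these $u$ contribute at most $C$.

For $u\le t$, (5) with $L=2$ gives $I(x-u)\ge I(t+d-u)+\theta(x-t)-C$. Combine this with $N(t)\le Ae^{\theta(x-t)}N(x)$. ∎

## 4. The lower bound

**Lemma 6.** Suppose that $t\to\infty$, $Z_n/t\to0$ in probability, $s_n(\theta(t))\le1$ and $P(Z_n>t)=O(N(t))$. Then for each $\varepsilon\in(0,1]$,
$$\sup_{x\ge(1+\varepsilon)t}Q_n(x)=O(1).$$

*Proof.* Let $Y_i=X_i\wedge h$, $\hat Z=\sum_{i\le n}Y_i-m_n$ and $\delta=\varepsilon/6$. We first show that
$$P(\hat Z>z)\ge\tfrac12e^{-I(z+2\delta t)}\qquad(0\le z\le2t).\tag{7}$$
If $K'(\infty)\le z+\delta t$, the right side is zero. Otherwise, by (6), there is $\lambda>1/t$ with $K'(\lambda)=z+\delta t$. Let $P_\lambda$ denote the law under which each $Y_i$ is exponentially tilted by $\lambda$.

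Put $\bar y=E_{1/t}Y$, $W=Y-\bar y$ and $H=h-\bar y$, so that $W\le H$. By (6) and bounded convergence,
$$0\le H\le h+\pi_0^{-1}E[X^-e^{-X^-/t}]=o(t).$$
For $\beta=\lambda-1/t$ we have, pointwise,
$$W^2e^{\beta W}\le W^2+HW(e^{\beta W}-1).$$
Take $E_{1/t}$, multiply by $n$, and divide by $E_{1/t}e^{\beta W}\ge1$. This gives
$$K''(\lambda)\le K''(1/t)+H\big(K'(\lambda)-K'(1/t)\big).$$
Also $K''(1/t)\le\pi_0^{-1}nE[Y^2e^{Y/t}]\le Ct^2s_n(1/t)$. Hence $K''(\lambda)=o(t^2)$, uniformly in $z$.

By Chebyshev's inequality, $P_\lambda(z<\hat Z<z+2\delta t)\ge1/2$. Therefore $P(\hat Z>z)\ge\frac12e^{K(\lambda)-\lambda(z+2\delta t)}$, which proves (7).

Next we show that
$$P(Z_n>t)\ge(2A)^{-1}p(u)\,P(\hat Z>t-u+h)\qquad(0\le u\le t).\tag{8}$$
For $u<h$ this follows from $Z_n\ge\hat Z$. Let $u\ge h$. The events $\{\hat Z>t-u+h\}$ and $\{\max_iY_i=h\}$ are increasing in the independent variables $Y_i$. By Harris's inequality they are positively correlated. The second has probability at least $1/2$, by (2).

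Condition on values of $(Y_i)$ in both events, and take the first $i$ with $Y_i=h$. Then $X_i>u$ with conditional probability $\bar F(u)/P(X\ge h)\ge N(u)/A$. In that case $Z_n>t$. This proves (8).

Since $h=o(t)$, (7) and (8) give $p(u)e^{-I(t+3\delta t-u)}\le CN(t)$ for all $u\in[0,t]$. Apply Lemma 5 with $d=3\delta t$. ∎

## 5. The upper bound

For $\lambda>0$ let $u(\lambda)=\inf\{v\ge0:\eta(v)\le\lambda\}$, and put $u(\infty)=0$. The convex function $\lambda v-\Psi(v)$ attains its minimum over $v\ge0$ at $u(\lambda)$.

The next lemma allows us to move the truncation from $h$ to $u(\lambda)$, at the price of a slightly smaller tilt.

**Lemma 7.** Let $\gamma\in(0,1)$. For all $\lambda>0$ and $j\in\{n-1,n\}$,
$$E\big[e^{(1-\gamma)\lambda(S_j-m_n)};M_j\le u(\lambda)\big]\le C_\gamma e^{(1-\gamma)K(\lambda)} .$$

*Proof.* Put $\mu=(1-\gamma)\lambda$ and $u=u(\lambda)$. If $u>h$, then $\eta\ge\lambda$ on $[h,u)$, so (1) gives
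$$E\big[e^{\mu(X-h)}1_{X\le u}\mid X>h\big]\le1+\mu\int_h^ue^{\mu(v-h)}\frac{\bar F(v)}{\bar F(h)}\,dv\le1+\frac A\gamma .$$
If $u\le h$, the left side is zero. By Hölder's inequality and $\bar F(h)\le1/n$,
$$E[e^{\mu X};X\le u]\le E\Big[e^{\mu Y}\Big(1+\frac A\gamma1_{X>h}\Big)\Big]\le\varphi(\lambda)^{1-\gamma}\Big(1+\frac{(1+A/\gamma)^{1/\gamma}}n\Big)^{\gamma}.$$
Raise this to the power $j$ and use $\varphi\ge\pi_0$. ∎

We also need a cruder bound. For $r\ge0$ put $G(\mu;r,u)=nE[e^{\mu X};r<X\le u]$. It vanishes for $u\le r$. Otherwise, integration by parts gives
$$G(\mu;r,u)\le e^{\mu r}N(r)+\mu\int_r^ue^{\mu v}N(v)\,dv.\tag{9}$$
We have $E[e^{\mu X};X\le u]\le Ee^{\mu(X\wedge r)}+G/n$. Hence, for $n-2\le j\le n$,
$$E[e^{\mu(S_j-m_n)};M_j\le u]\le\pi_0^{-2}\exp\Big(n\log Ee^{\mu(X\wedge r)}-\mu m_n+\pi_0^{-1}G(\mu;r,u)\Big).\tag{10}$$

**Proposition 8.** Let $t\to\infty$ and $\theta=\theta(t)$. For $L\ge1$ put $J^L=\theta\int_{L/\theta}^te^{\theta v}N(v)\,dv$, read as $0$ if $L/\theta\ge t$. Suppose that
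$$Z_n/t\to0\text{ in probability},\qquad s_n(\theta)\le1,\qquad Q_n(t)=O(1),\qquad\lim_{L\to\infty}\limsup_nJ^L=0 .$$
Fix $\varepsilon\in(0,1]$ and let $(1+\varepsilon)t\le x\le2t$. Then the variables
$$R_n=1_{\{M_{n-1}\le t\}}\,\frac{\bar F((x-Z_n')\vee t)}{\bar F(x)}$$
are uniformly integrable, and $P(Z_n>x)/N(x)=ER_n+o(1)$.

*Proof.* Note first that $J^1\le J^L+e^LN(1/\theta)$, so $J^1=O(1)$.

**Step 1: uniform integrability.** Let $W_n=e^{\theta Z_n'}1_{\{M_{n-1}\le t\}}$ and fix $L\ge2$. By (4) and (10) with $r=L/\theta$, the variables $W_n1_{\{M_{n-1}\le L/\theta\}}$ have bounded second moments. Moreover,
$$E[W_n;M_{n-1}>L/\theta]\le G(\theta;L/\theta,t)\,E[e^{\theta(S_{n-2}-m_n)};M_{n-2}\le t]\le CJ^{L-1},$$
with $C$ independent of $L$. Here the expectation is bounded by (4), (9) and (10) with $r=1/\theta$. For the factor $G$ we used (9) and the inequality $e^LN(L/\theta)\le eJ^{L-1}$, valid when $L/\theta\le t$.

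Thus $(W_n)$ is uniformly integrable. So is $(R_n)$, because $R_n\le A(1+W_n)$ by (1).

**Step 2: summands above $t$.** The probability that $Z_n>x$ and exactly one summand exceeds $t$ equals $N(x)ER_n$. The probability that at least two summands exceed $t$ is at most
$$N(t)^2\le AN(x)\,e^{\theta t}N(t).$$
We claim that $e^{\theta t}N(t)\to0$. Along subsequences where $\theta t$ is bounded, this follows from (6). Along subsequences where $\theta t\to\infty$, we have $\eta\ge\theta$ on $[0,t]$. Then $J^1\ge A^{-1}(\theta t-1)e^{\theta t}N(t)$, and the claim follows.

It remains to prove
$$P(Z_n>x,\ M_n\le t)=o(N(x)).\tag{11}$$

**Step 3: decomposition by the hazard rate at the maximum.** Set
$$\gamma=\varepsilon/4,\qquad D=8/\varepsilon,\qquad\lambda_k=\theta+k/t,\qquad u_k=u(\lambda_k)\le t\quad(k\ge1),$$
$$\lambda_*=\sup\{\lambda>0:K'(\lambda)\le t-h\}\in(0,\infty].$$
For fixed $L\ge1$, (4) and convexity give $K'(L\theta)\le C\sqrt{s_n(\theta)}/\theta$. This is $o(t)$, since $s_n(\theta)\to0$ along subsequences where $\theta t$ is bounded. Hence $\lambda_*/\theta\to\infty$.

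Fix $k_0\ge1$. Since $u_k=0$ for large $k$, the event $\{M_n\le t\}$ is covered by the events

* $\{u_{k_0}<M_n\le t\}$;
* $\{u_{k+1}<M_n\le u_k\}$, for $k\ge k_0$ with $\lambda_k\le\lambda_*$;
* $\{M_n\le u(\lambda_*)\}$.

For $u_{k_0}\le v\le x$ we have $\Psi(x)-\Psi(v)\le\theta(x-v)+k_0$. Singling out a largest summand gives
$$\begin{aligned}P(Z_n>x,\ u_{k_0}<M_n\le t)&\le E\big[N((x-Z_n')\vee u_{k_0});\ Z_n'>x-t,\ M_{n-1}\le t\big]\\&\le Ae^{k_0}N(x)\,E[W_n;Z_n'>\varepsilon t]=o(N(x)),\end{aligned}$$
by Step 1.

Let $P_k=P(Z_n>x,\ u_{k+1}<M_n\le u_k)$. We argue in the same way, using $1\le e^{\mu(Z_n'-x+v)}$ for $v=(x-Z_n')\vee u_{k+1}$. For every $\mu\ge0$ this gives
$$P_k\le\sup_{u_{k+1}\le v\le u_k}N(v)e^{-\mu(x-v)}\cdot E[e^{\mu Z_n'};M_{n-1}\le u_k].\tag{12}$$
In the next two steps, the constants do not depend on $k$ or $k_0$.

**Step 4: the range $\lambda_k\le D\theta$.** Take $\mu=\theta+(1-\gamma)k/t$. For $v$ as in (12),
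$$\Psi(x)-\Psi(v)\le\lambda_{k+1}(t-v)+\theta(x-t).$$
So the supremum in (12) is at most
$$AN(x)e^{1+\gamma k-(1-\gamma)\varepsilon k}\le CN(x)e^{-\varepsilon k/2}.$$

We show that the expectation in (12) is bounded. By (4) and (10) with $r=1/\theta$, it suffices to bound $G(\mu;1/\theta,u_k)$ when $u_k>1/\theta$.

On $[0,u_k]$, the function $ne^{\mu v-\Psi(v)}$ has logarithmic derivative at most $-\gamma k/t$. Its integral over $[1/\theta,u_k]$ is therefore at most $(1-e^{-\gamma})^{-1}$ times its integral over $[1/\theta,\ (1/\theta+t/k)\wedge u_k]$. On this last interval, $(\mu-\theta)v\le D$. Hence (9) gives $G(\mu;1/\theta,u_k)\le C(1+J^1)\le C$. Thus
$$P_k\le CN(x)e^{-\varepsilon k/2}.$$

**Step 5: the range $D\theta<\lambda_k\le\lambda_*$.** Write $\lambda=\lambda_k$ and take $\mu=(1-\gamma)\lambda$. Convexity and (6) give $K(\lambda)\ge\lambda tK(1/t)\ge-\lambda t$. So the bound in Lemma 7 is at most $Ce^{K(\lambda)+\gamma\lambda t}$. Since $x\le2t$, (12) yields
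$$P_k\le Ce^{(3\gamma-\varepsilon)\lambda t}\sup_{u_{k+1}\le v\le u_k}N(v)e^{K(\lambda)-\lambda(t-v)}.\tag{13}$$

On $[u_{k+1},u_k]$, the function $\lambda v-\Psi(v)$ exceeds its global minimum by at most $(\lambda_{k+1}-\lambda_k)t=1$. Hence $N(v)e^{\lambda v}\le AeN(w)e^{\lambda w}$ for such $v$ and *every* $w\ge0$.

Choose $w=t-z$ with $z=\max(K'(\lambda),0)$. Then $h\le w\le t$, so $N(w)=p(w)$. The supremum in (13) is thus at most $Ae\,p(w)e^{K(\lambda)-\lambda z}$. There are two cases.

* If $K'(\lambda)\ge0$, then $K(\lambda)-\lambda z=-I(t-w)$, and this bound is at most $AeQ_n(t)N(t)$.
* If $K'(\lambda)<0$, then $w=t$ and $K(\lambda)\le0$, and it is at most $AeN(t)$.

Finally, $N(t)\le Ae^{\theta t}N(x)$ and $\theta\le\varepsilon\lambda/8$. Therefore
$$P_k\le CN(x)e^{-\varepsilon\lambda_kt/8}\le CN(x)e^{-\varepsilon k/8}.$$

**Step 6: the event $M_n\le u(\lambda_*)$.** If $\lambda_*=\infty$, then on this event $Z_n\le nh-m_n=K'(\infty)\le t<x$.

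Otherwise $K'(\lambda_*)=t-h$. By (2),
$$e^{K(\lambda_*)-\lambda_*t}\le e^{-I(t-h)}\le AQ_n(t)N(t).$$
Markov's inequality and Lemma 7 give, as in Step 5,
$$P(Z_n>x,\ M_n\le u(\lambda_*))\le Ce^{(3\gamma-\varepsilon)\lambda_*t}N(t)\le CN(x)e^{-\varepsilon\lambda_*t/8}=o(N(x)).$$

Adding the bounds, the left side of (11) is at most $\big(o(1)+Ce^{-\varepsilon k_0/8}\big)N(x)$. Let $k_0\to\infty$. ∎

## 6. Proof of Theorem 1

In this section, each of BJ, (A), (A′), (B) and (C) means that condition for every $c>1$.

**(A) implies (A′).** Let $1<c'<c$ and $\rho=\eta(ct_n)$. Suppose (A′) fails. Then, along a subsequence, $P(\pm\rho Z_n'>\delta)\ge\delta$ for one choice of sign and some $\delta>0$. By (W), $\rho t_n\to\infty$.

By (A) and monotonicity, $\bar F(x\mp\delta/\rho)/\bar F(x)\to1$ uniformly in $x\ge c't_n$. Iterate this from the midpoint $x$ of $[c't_n,ct_n]$. We get $\bar F(x\mp j\delta/\rho)/\bar F(x)\to1$ for each fixed $j$. But $\eta\ge\rho$ on that interval, so this contradicts (1) once $j\delta>\log A$.

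Together with (W) and (3), condition (A′) gives
$$\theta(x)Z_n\to0\text{ in probability and }s_n(\theta(x))\to0,\quad\text{uniformly in }x\ge ct_n.\tag{14}$$

**(A′) and (SO) imply (A).** Let $x\ge ct_n$ and $1<c'<c$. With probability tending to one, $x-Z_n'\ge c't_n$, and then $|\Psi(x-Z_n')-\Psi(x)|\le\eta(c't_n)|Z_n'|$. Also $b(x-Z_n')-b(x)\to0$ in probability, by (W) and (SO).

**Sufficiency.** Let $x\ge ct_n$. Fix $\varepsilon\in(0,1)$ with $1+\varepsilon<c$ and put $t=x/(1+\varepsilon)$. Proposition 8 applies, by (14), (B), (C) and Lemma 5. By (A) and (W), $R_n\to1$ in probability. Hence $P(Z_n>x)\sim N(x)$.

By (A) again,
$$P(Z_n>x,\ M_n>x)\ge E\big[N(x\vee(x-Z_n'));M_{n-1}\le x\big]=(1-o(1))N(x).$$
Since $P(M_n>x)\le N(x)$, the symmetric difference has probability $o(N(x))$.

**Necessity of (A).** Realize the $X_i$ by independent uniform variables $U_i$, so that $X_i>y$ if and only if $U_i<\bar F(y)$. Let $x\ge ct_n$, $\delta\in(0,1)$ and $f_i=\bar F(x-Z_n+X_i)/\bar F(x)$. Note that $f_i$ is independent of $U_i$.

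Let $E_i$ be the event that $U_j\ge(1+\delta)\bar F(x)$ for all $j\ne i$ and that one of the following holds:

* $f_i\ge1+\delta$ and $\bar F(x)\le U_i<(1+\delta)\bar F(x)$;
* $f_i\le1-\delta$ and $(1-\delta)\bar F(x)\le U_i<\bar F(x)$.

In the first case $M_n\le x<Z_n$, and in the second $Z_n\le x<M_n$. The events $E_i$ are disjoint. Hence
$$P(\{Z_n>x\}\triangle\{M_n>x\})\ge\delta N(x)\big(P(|f_n-1|\ge\delta)-2N(x)\big).$$
So BJ implies (A), and therefore (14).

**Necessity of (C).** Apply Lemma 6 at $t=\sqrt c\,t_n$.

**Necessity of (B).** Let $x\ge ct_n$ and $\theta=\theta(x)$. By (14), $N(1/\theta)\to0$. Since $J_n(x)\le e^{\theta x}N(1/\theta)$, we may assume that $\theta x\to\infty$. Then $\theta=\eta(x)$, and $V(v)=ne^{\theta v-\Psi(v)}$ is nonincreasing on $[0,x]$.

Put $\ell=\log(3A)/\theta$ and $q=\lfloor x/(2\ell)\rfloor$. For $1\le j\le q-2$, consider the event on which

* one specified summand lies in $(x-j\ell,x]$;
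* a second specified summand lies in $((j+1)\ell,(j+2)\ell]$;
* the other summands are all at most $\ell$, and their sum exceeds $m_n-\ell$.

These events are disjoint as $j$ and the ordered pair of indices vary. Each implies $M_n\le x<Z_n$.

By (14), the third requirement has probability tending to one. By (1), the first has probability at least $\bar F(x)e^{\theta j\ell}/(2A)$, and the second at least $\bar F((j+1)\ell)/2$. Thus
$$P(M_n\le x<Z_n)\ge C^{-1}N(x)\sum_{i=2}^{q-1}V(i\ell),$$
and BJ forces the sum to tend to zero. Since $V$ is nonincreasing and $q\ell\sim x/2$,
$$J_n(x)\le CN(1/\theta)+C\theta\int_{2\ell}^{q\ell}V(v)\,dv\le CN(1/\theta)+C\sum_{i=2}^{q-1}V(i\ell)\to0 .$$
This completes the proof. ∎

## 7. Regular laws

### Proof of Theorem 2

**Step 1: a bound on $J^L$.** Let $t$ be large, with $\theta=\theta(t)=\eta(t)$; if $\theta(t)\ne\eta(t)$, then $J^L=0$. For $4/\theta\le v\le t$, (R) gives
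$$\int_{1/\theta}^v(\eta(w)-\theta)\,dw\ge\frac v4\big(\eta(v/2)-\eta(v)\big)\ge2\log(\theta v)-C .$$
So $e^{\theta v}N(v)\le CN(1/\theta)(\theta v)^{-2}$ on all of $[1/\theta,t]$. Hence
$$J^L\le CN(1/\theta)/L\le Cs_n(\theta)/L\qquad(L\ge1).\tag{15}$$

**Step 2: statement 1 implies $\theta(t_n)Z_n\to0$ in probability.** Suppose not, and let $e_n(\rho)=E\min(1,\rho|Z_n|)$.

There is $\delta_0>0$ such that, for large $n$ and all $t\ge t_n$, the inequality $e_n(\theta(t))\le\delta_0$ implies $s_n(\theta(t))\le1$. Otherwise (3) would fail along a subsequence.

By (R), we may pass to a subsequence on which $e_n(\theta(2t_n))>\delta$, for some $\delta\in(0,\delta_0]$. Let $t_*$ be the first of $4t_n,8t_n,\dots$ with $e_n(\theta(t_*))\le\delta$, and put $\theta_*=\theta(t_*)$. By (R), $e_n(\theta_*)\ge\delta/C$. Hence $\theta_*t_*\to\infty$, by (W). Along a further subsequence, $\theta_*Z_n'$ converges in law on $[-\infty,\infty]$ to a variable $\zeta$ that is not almost surely zero.

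Proposition 8 applies to every sequence $t\ge2t_*$, by (15) and Lemma 6 at $t_*$. We use two such sequences. Let $t^{(1)}=2t_*$, and let $t^{(2)}$ be the first of $4t_*,8t_*,\dots$ with $\theta(t^{(2)})\le\theta(4t_*)/2$.

For either choice of $t$, on $[t,2t]$ the function $\theta(\cdot)$ is comparable to $\theta_*$, and so it equals $\eta$. The interval $[3t/2,2t]$ contains $q$ disjoint intervals of length $q/\theta_*$, for some integers $q\to\infty$. On one of them, the monotone function $\eta$ varies by at most $\theta_*/q$. Let $x$ be its midpoint.

Along a subsequence, $\eta(x)/\theta_*\to\kappa>0$. By (SO),
$$\frac{\bar F((x-z/\theta_*)\vee t)}{\bar F(x)}\to e^{\kappa z}\qquad(z\in\mathbb R).$$
These functions of $z$ are monotone, and $P(M_{n-1}>t)\to0$. So $R_n\to e^{\kappa\zeta}$ in law on $[0,\infty]$. Proposition 8 and statement 1 now give $Ee^{\kappa\zeta}=1$.

The two choices of $t$ give this identity for two values $\kappa_1\ge2\kappa_2>0$. The equality case of Jensen's inequality forces $\zeta=0$ almost surely. This is a contradiction.

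**Step 3: the equivalences.** By Step 2 and (W), each of the three statements implies $\theta Z_n\to0$ in probability, where now $\theta=\theta(t_n)$. Assume this. Then (A′) holds, and (B) holds by (15).

Statement 1 implies (C) by Lemma 6. Condition (C) implies statement 2 by Theorem 1, and statement 2 implies statement 1.

Put $a=-\log N(t_n)$. It remains to show that (C) is equivalent to $\limsup T_n/t_n\le1$. The latter says that, for each $c>1$, eventually $I(ct_n)>a$.

If (C) holds, taking $u=0$ gives $I(ct_n)\ge a-C$. Then (5) with large $L$ gives $I(c^2t_n)>a$ eventually.

Conversely, assume $\limsup T_n/t_n\le 1$ and let $x=(1+3\varepsilon)t_n$, where $\varepsilon>0$. For $u\le\varepsilon t_n$, (5) and (1) give
$$I(x-u)\ge I((1+\varepsilon)t_n)+3\theta\varepsilon t_n-C\ge a+\theta(x-t_n)-C\ge-\log N(x)-C.$$
By (R), $\eta\le L\theta$ on $[\varepsilon t_n,\infty)$ for some fixed $L$. So for $\varepsilon t_n\le u\le x$,
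$$N(u)/N(x)\le Ae^{L\theta(x-u)}\le Ce^{I(x-u)}.$$
Hence $Q_n(x)=O(1)$. ∎

### Proof of Theorem 3

$\mathrm{BJ}(t_n)$ implies $\mathrm{Rat}(t_n)$, which implies $\eta(t_n)Z_n\to0$ by Theorem 2.

For the converse put $t=t_n/2$. The hypothesis on $\Psi$ gives $t\eta(t)\to\infty$, so $\theta:=\theta(t)=\eta(t)$. By (R) and (3), $s:=s_n(\theta)\to0$. In particular, $n\theta^2\to0$. Put $a=-\log N(t)\le\Psi(t)+C$. Fix $L\ge1$ and let $\lambda=L\max(\theta,a/t)$.

We first show that $\lambda h\to0$. For large $x$, $(\sqrt\Psi)'(x)\ge1/(Cx)$ almost everywhere. So $\Psi(x)\ge C^{-1}\log^2x$, and $h=n^{o(1)}$.

By (R), there is $q\ge1$ such that $\eta(v)\le C(t/v)^q\theta$ for large $v\le t$. Take $v=t\theta^{1/(q+1)}$, which tends to infinity. Then
$$\Psi(t)\le\eta(0)v+t\eta(v)\le Ct\theta^{1/(q+1)}.$$
Thus $\lambda=O(n^{-1/(2q+2)})$, and $\lambda h\to0$.

Apply $e^y\le1+y+y^2$, valid for $y\le1$, to $y=\lambda\max(Y,-1/\theta)$. Since $h\le1/\theta\,$ and $\lambda\ge\theta$, this gives $K(\lambda)\le2(\lambda/\theta)^2s$. Therefore
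$$\frac{K(\lambda)+a}{\lambda t}\le2sL\max\Big(\frac1{\theta t},\frac a{(\theta t)^2}\Big)+\frac1L=o(1)+\frac1L .$$
As $L$ is arbitrary, statement 3 of Theorem 2 holds for the sequence $t_n/2$. Taking $c=2$ gives $\mathrm{BJ}(t_n)$. ∎

## 8. Comparisons and examples

### 8.1 Theorem 1 contains the theorem of Cline and Hsing

Take $m_n=0$ and assume (H) and (SO). Put $\mu_j(w)=E[X^j;|X|\le w]$. For a fixed $\nu\in(0,1)$, write $a=-\log N(s)$ and $y=\max(1,s\eta(\nu s))$.

The hypotheses of [CH, Theorem 2.1] say that, uniformly in $s\ge t_n$ and for some $w\ge s/a$,
$$ny\Big(\frac{|\mu_1(w)|}s+\frac{a\mu_2(w)}{s^2}\Big)+nF(-w)\to0,\qquad\frac{y(1+\log y)}a\to0,\qquad yN(s/a)\to0 .$$
The middle condition is their (2.4). It is printed incompletely in the arXiv version, and this is the form used in their proof. From it we need only $y=o(a)$.

We check the conditions of Theorem 1 for the sequence $\nu t_n$.

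*(W) and (A′).* Truncation at $w$ and Chebyshev's inequality give $yS_n/s\to0$ in probability.

*(B).* For $x=\nu s$ we have $1/\theta(x)\ge s/a$. By (1), $J_n(x)\le Ae\,x\theta(x)N(1/\theta(x))\le Ae\,yN(s/a)\to0$.

*(C).* By Lemma 5 it suffices to take $s=t_n$ and $x=\nu's$ with $\nu<\nu'<1$. The values $u\ge\nu s$ contribute $O(1)$, as in the proof of that lemma. Since $h\le s/a$, for $\lambda=La/s$ we have
$$K(\lambda)\le n\lambda|\mu_1(w)|+e^L\big(n\lambda^2\mu_2(w)+N(s/a)\big)=o(a).$$
For $u<\nu s$ and a large fixed $L$, this gives $I(x-u)\ge a\ge-\log N(x)$.

Taking $c=1/\nu$ yields $\mathrm{BJ}(t_n)$, and hence their conclusion $\mathrm{Rat}(t_n)$.

### 8.2 A boundary strictly between the maximum and the sum

In all the examples of [DDS], the sum of their two thresholds can be replaced by the maximum. In general, neither is the true boundary.

Let $g_k=2^{2^k}$ and $x_k=g_k^3$. Let $\Psi$ interpolate $x^{1/3}$ linearly between the points $0,x_1,x_2,\dots$, and let $\eta$ be its right derivative. Take $\bar F=e^{-\Psi}$ on $[0,\infty)$. Then $\Psi(x)\ge x^{1/6}$ for large $x$, so all moments are finite.

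Put $\sigma^2=\operatorname{Var}X$ and $m_n=nEX$. Let $n$ run through $n_k=\lfloor g_k^5/(2\sigma^2)\rfloor$.

**Claim.** $\mathrm{BJ}(yx_k)$ holds for $y>5/4$, and $\mathrm{Rat}(yx_k)$ fails for $y<5/4$.

*Proof.* On $[x_j,x_{j+1})$ we have $\eta\sim g_j^{-4}$, while $\sqrt n\asymp g_k^{5/2}$. So (W) and (A′) hold for $t_n\ge x_k$. For $x\in[x_j,x_{j+1})$ with $j\ge k$, we have $J_n(x)\le Cng_j^2e^{-g_j}$. This gives (B).

Since $h=O(\log^6n)$, Taylor expansion gives $K(\lambda)\sim n\sigma^2\lambda^2/2$ for $\lambda\asymp g_k^{-2}$. By convexity, $I(zx_k)=g_k(z^2+o(1))$, locally uniformly in $z>0$.

Take $x=yx_k$ with $y>1$. The values $u\ge x_k$ contribute at most $1+o(1)$ to $Q_n(x)$. For $u=vx_k$ with $0\le v\le1$, the logarithm of the quotient in $Q_n(x)$ is
$$g_k\big(1-v-(y-v)^2+o(1)\big).$$
We have $1-v-(y-v)^2\le5/4-y$, with equality at $v=y-1/2$. So $Q_n(yx_k)$ is bounded for $y>5/4$ and tends to infinity for $1<y<5/4$. Apply Theorem 1 and Lemma 6. ∎

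We now compare this with [DDS]. Just below $x_k$ we have $\sqrt n\,\eta\asymp g_k^{1/2}\to\infty$. So every insensitivity sequence is at least $(1-o(1))x_k$.

Their truncation level must satisfy $N\to0$, so it exceeds $h$. For $0<y<1$, the usual moderate deviation bound gives
$$P(Z_n>yx_k,\ M_n\le h)\ge e^{-(y^2+o(1))g_k},\qquad\text{whereas}\qquad N(yx_k)=e^{-(y+o(1))g_k}.$$
So every small-steps sequence is also at least $(1-o(1))x_k$.

Their theorem therefore reaches at best $(2-o(1))x_k$, while the true boundary is $\frac54x_k$. The obstruction at the boundary is one jump of size $\frac34x_k$ together with a collective deviation of size $\frac12x_k$.

### 8.3 Explicit thresholds

**Lognormal tail.** For the centered lognormal law, Theorem 3 gives the exact condition $t_n\gg\sqrt n\log n$ within the zone (W). This scale is known from the finite-variance theory. The condition in [CH] is $t_n\gg\sqrt n\log^{3/2}n$.

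**Weibull right tail, heavy left tail.** Let $EX=0$ and $m_n=0$. Suppose $\bar F(x)\sim e^{-x^\rho}$ with $0<\rho<1$, and $F(-x)\sim x^{-\beta}$ with $1<\beta<2$. Within the zone (W), the exact condition is $t_n\gg n^{1/(\beta(1-\rho))}$.

**Power right tail, Cauchy left tail.** Let $F(-x)\sim1/x$, and let $\bar F$ be regularly varying with index $-\alpha<-1$. Take $m_n=nE[X;|X|\le n]$, so that $Z_n/n$ is tight. Uniformly for $1\le w\le\log^2n$,
$$K(w/n)=w\big(E[X;|X|\le n/w]-E[X;|X|\le n]+O(1)\big)=w\big((1+o(1))\log w+O(1)\big).$$
For $t_n=yn\log\log n$ we have $-\log N(t_n)\sim(\alpha-1)\log n$. Minimizing over $w$, and using convexity outside the stated range, gives $T_n\sim n\log\log n$. By Theorem 2, $\mathrm{Rat}(yn\log\log n)$ holds for $y>1$ and fails for $y<1$.
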